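\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\silver}{\mathbb{V}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\such}{\: : \:}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Silver forcing with positive density]{A short proof that Silver
forcing with positive density collapses the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laguzzi, Mildenberger and Stuber-Rousselle proved that Silver forcing with
positive lower density makes the ground model continuum countable. We give
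a short proof which replaces their coding by frequencies with a pigeonhole
argument about pairs of nearby splitting levels. The same proof covers
positive upper density and several other notions of largeness.
\end{abstract}
\maketitle

\section{Introduction}

A Silver condition prescribes some digits of the generic real and leaves
infinitely many others free. In the associated tree, the free positions are
the splitting levels. By demanding that they form a large set one obtains
variants of Silver forcing, and whether such a variant preserves $\omega_1$
depends delicately on the meaning of ``large''.

Grigorieff \cite{Grigorieff} studied conditions whose domains lie in a given
ideal, and Repick\'y \cite{Repicky} investigated when these forcings
collapse cardinals. The variants defined by asymptotic density were
examined by Laguzzi, Mildenberger and Stuber-Rousselle \cite{LMS}. They
showed that requiring upper density at least a fixed $\varepsilon>0$ gives a
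proper forcing, whereas requiring positive lower density collapses
$2^\omega$ to $\omega$ \cite[Theorem 5.1]{LMS}. Liu \cite{Liu} later
established the collapse for positive upper density and for lower density
at least $\varepsilon$.

The proof of the collapse in \cite{LMS} codes a real into the parities of
scaled and rounded frequencies of ones in the generic real. The coding
condition is the limit of an infinite sequence of extensions. Each step has
to fix enough digits to control the rounding, and to leave enough digits
free to keep the lower density positive.

Section~\ref{lower} contains a proof which needs no such coding (see
Theorem~\ref{collapse}). A set of density greater than $1/k$ contains
infinitely many pairs of points at distance less than $k$. If we write the
same digit at both points of a pair, then a condition whose free positions
are at least $k$ apart cannot leave this digit open. This observation allows
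us to pick antichains greedily. In Section~\ref{upper} we note that the
argument also yields Liu's theorem on positive upper density, as well as the
collapse for some further families (see Proposition~\ref{general}).

Collapsing by means of a family of large antichains is a classical method,
and our recursion is the usual disjoint refinement argument, compare Balcar
and Vojt\'a\v{s} \cite{BV}. Closest to our approach is the work of
Ros{\l}anowski and Shelah \cite[Section 2 and Theorem 4.1]{RS} on ordinary
Sacks and Silver forcing, and Simon's theorem \cite{Simon} that Sacks forcing
collapses $\gc$ to $\mathfrak b$. In \cite{RS} the antichains are indexed by
an uncountable family of interval partitions, and intervals containing two
points of a given set already play a role there. In the present setting the
countably many distance bounds $k$ suffice. None of these results is used in
the proofs below.

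Our notation follows \cite{LMS}, except that we write conditions as partial
functions. We work in ZFC and put $\gc=2^{\aleph_0}$.

\begin{definition}
The \emph{lower} and the \emph{upper density} of $A\subseteq\omega$ are
\[
d^-(A)=\liminf_{N\to\infty}\frac{|A\cap N|}{N},\qquad
d^+(A)=\limsup_{N\to\infty}\frac{|A\cap N|}{N}.
\]
\end{definition}

\begin{definition}
\emph{Silver forcing} $\silver$ consists of the partial functions $p$ from
$\omega$ to $2$ for which $A_p=\omega\setminus\dom(p)$ is infinite, with
$q\leq p$ iff $q\supseteq p$. We consider the suborders
\[
\silver^-=\{p\in\silver\such d^-(A_p)>0\},\qquad
\silver^+=\{p\in\silver\such d^+(A_p)>0\}.
\]
\end{definition}

The map $p\mapsto\{t\in 2^{<\omega}\such t\cup p\text{ is a function}\}$ is
an isomorphism onto the corresponding tree-forcing of \cite{LMS}.

\section{Positive lower density}\label{lower}

Throughout this section, conditions are elements of $\silver^-$.

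\begin{theorem}[{\cite[Theorem 5.1]{LMS}}]\label{collapse}
If $G$ is $\silver^-$-generic over $V$, then $2^\omega\cap V$ is countable
in $V[G]$.
\end{theorem}

For an integer $k\geq 1$, call $q$ \emph{$k$-sparse} if any two distinct
elements of $A_q$ differ by at least $k$. One lemma is needed.

\begin{lemma}\label{avoid}
Let $p$ be a condition with $d^-(A_p)>1/k$, and let $Q$ be a set of fewer
than $\gc$ conditions, all of them $k$-sparse. Then $p$ has a $k$-sparse
extension in $\silver^-$ which is incompatible with every member of $Q$.
\end{lemma}

\begin{proof}
Infinitely many gaps between consecutive elements of $A_p$ are smaller than
$k$, since otherwise $|A_p\cap N|\leq N/k+O(1)$. So we can choose
$a_0<b_0<a_1<b_1<\cdots$ in $A_p$ with $b_n-a_n<k$ and $a_n\geq 2^n$. For
$z\in 2^\omega$ let
\[
p_z=p\cup\{(a_n,z(n)),\,(b_n,z(n))\such n<\omega\}.
\]
Only $O(\log N)$ positions below $N$ have been added to the domain, so
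$p_z\in\silver^-$.

A $k$-sparse condition is defined at $a_n$ or at $b_n$, for every $n$.
Hence it is compatible with $p_z$ for at most one $z$. As $|Q|<\gc$, some
$p_z$ is incompatible with every member of $Q$.

Now leave every $k$-th element of $A_{p_z}$ free and give the value $0$ to
its other elements. This divides the lower density by $k$, so the result is
a $k$-sparse condition. It extends $p_z$ and is therefore as required.
\end{proof}

\begin{proof}[Proof of the Theorem]
In $V$, enumerate $\silver^-\times 2^\omega$ as
$\langle(p_\alpha,x_\alpha)\such\alpha<\gc\rangle$, and fix integers
$k_\alpha\geq 1$ with $d^-(A_{p_\alpha})>1/k_\alpha$. By recursion on
$\alpha$, use Lemma~\ref{avoid} to choose a $k_\alpha$-sparse
$q_\alpha\leq p_\alpha$ which is incompatible with every member of
$\{q_\beta\such\beta<\alpha,\ k_\beta=k_\alpha\}$. In $V[G]$, let
\[
F=\{(k_\alpha,x_\alpha)\such q_\alpha\in G\}.
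\]
Any two members of $G$ are compatible, so $F$ is a function defined on a
subset of $\omega$. For each $x\in 2^\omega\cap V$ the set
$\{q_\alpha\such x_\alpha=x\}\in V$ is dense, because every pair $(p,x)$ was
enumerated. Thus the range of $F$ is $2^\omega\cap V$.
\end{proof}

\begin{remark}
The recursion uses only $|\alpha|<\gc$, so $\gc$ may be singular. The
function $F$ depends on a well-ordering of the continuum in $V$. In this
respect it differs from the surjection of \cite{LMS}, which is given by a
formula in the generic real.
\end{remark}

\section{Positive upper density and other families}\label{upper}

Section~\ref{lower} remains correct, word for word, with $d^+$ and
$\silver^+$ in place of $d^-$ and $\silver^-$. More generally, two
properties of the family of admissible sets $A_p$ are enough. For
$\cH\subseteq[\omega]^\omega$ we write
$\silver(\cH)=\{p\in\silver\such A_p\in\cH\}$.

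\begin{proposition}\label{general}
Let $\cH\subseteq[\omega]^\omega$ be non-empty and closed under supersets.
Suppose that for every $\{c_0<c_1<\cdots\}\in\cH$,
\begin{enumerate}
\item the even half $\{c_{2n}\such n<\omega\}$ and the odd half
$\{c_{2n+1}\such n<\omega\}$ belong to $\cH$,
\item $\liminf_{n\to\infty}(c_{n+1}-c_n)<\infty$.
\end{enumerate}
Then $\silver(\cH)$ forces that $2^\omega\cap V$ is countable.
\end{proposition}

\begin{proof}
Let $p\in\silver(\cH)$. By (1) and (2) there is an integer $k=k(p)$ such
that the odd half of $A_p$ contains points $a_0<b_0<a_1<b_1<\cdots$ with
$b_n-a_n<k$. Define $p_z$ as in Lemma~\ref{avoid}. Since $A_{p_z}$ contains
the even half of $A_p$, we have $p_z\in\silver(\cH)$. As before, given fewer
than $\gc$ conditions which are $k$-sparse, some $p_z$ is incompatible with
all of them. Starting from $A_{p_z}$, pass to the even half $j$ times, where
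$2^j\geq k$, and give the value $0$ to the discarded positions. By (1), this
yields a $k$-sparse extension of $p_z$ in $\silver(\cH)$.

So the conclusion of Lemma~\ref{avoid} holds in $\silver(\cH)$ for $p$ and
$k(p)$. As $|\silver(\cH)\times 2^\omega|=\gc$, the proof of
Theorem~\ref{collapse} applies with $k_\alpha=k(p_\alpha)$.
\end{proof}

\begin{corollary}
$\silver(\cH)$ makes $2^\omega\cap V$ countable if $\cH$ is the family of
\begin{enumerate}
\item[(a)] the sets of positive upper density \textup{(}Liu
\cite{Liu}\textup{)},
\item[(b)] the sets $A$ of positive upper Banach density, that is, with
\[
\limsup_{N\to\infty}\ \max_{m<\omega}\frac{|A\cap[m,m+N)|}{N}>0,
\]
\item[(c)] the infinite sets with bounded gaps.
\end{enumerate}
\end{corollary}

\begin{proof}
Each family contains $\omega$ and is closed under supersets. If $B$ is one
of the halves of $A$ and $I$ is a finite interval, then $|B\cap I|$ differs
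from $|A\cap I|/2$ by at most $1/2$. This gives (1) in all three cases. A
set whose gaps tend to infinity has upper Banach density zero, and so belongs
to none of the families. This gives (2).
\end{proof}

\begin{remark}
Neither (1) nor (2) can be dropped from Proposition~\ref{general}. The family
$[\omega]^\omega$ satisfies (1) and gives ordinary Silver forcing. The family
of cofinite sets satisfies (2) and gives Cohen forcing. Both forcings
preserve $\omega_1$.
\end{remark}

\end{document}
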